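\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Runge-Kutta methods as Poisson integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Runge-Kutta methods with constant coefficients are constructed which
preserve exactly both Poisson brackets, the energy and the Casimir of
every Euler top. More generally, a Runge-Kutta method which preserves the
Nambu bracket and the Hamiltonians of all Nambu-Hamilton systems of degrees
$\delta_1,\ldots,\delta_{n-1}$ is shown to exist if and only if
$\sum(\delta_i-1)\le 2$. It can have any even order from four on, rational
coefficients and the stability function of a Gauss method. The existence of
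Poisson Runge-Kutta methods is also decided for quadratic Hamiltonians on
semisimple Lie algebras and for the Volterra and Toda lattices with at
least three sites.
\end{abstract}

\section{Introduction}

In this article we ask when a Runge-Kutta method, applied directly to a
Hamiltonian system $\dot x=J(x)\nabla H(x)$, is a Poisson map. For constant
$J$ every symplectic Runge-Kutta method has this property
\cite{mclachlan95}. For nonconstant $J$, the review of Karas\"ozen
\cite{karasozen04} finds that the answer varies from problem to problem,
and it remains incomplete even for the Euler top. The Gauss methods
conserve the two integrals of the top \cite{ergenc96}, but the midpoint
rule preserves its bracket only up to $O(h^3)$ \cite{austin93}. Exact
Poisson integrators use more than values of the vector field. They need a
splitting \cite{mclachlan93}, a generating function \cite{ge88} or a
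symplectic realization \cite{cabrera26,cosserat23,mclachlan15}.

The known results for Runge-Kutta methods give a part of the structure, or
a deformation of it. Kahan's method is a Runge-Kutta method on quadratic
vector fields, and it is Poisson for the predator-prey equations
\cite{sanz94}. For planar cubic Hamiltonians, and for Nambu systems given
by two quadratic forms, it preserves {\em modified\/} integrals and a {\em
modified\/} measure \cite{celledoni13,celledoni14}. The averaged vector
field method \cite{quispel08} conserves the energy, but in general not the
area. The volume preservation theorems of \cite{bader16} require the
nonzero eigenvalues of the Jacobian to occur in opposite pairs, which
excludes the asymmetric top. The methods of \cite{brugnano10} have
coefficients which depend on the state. For general Hamiltonians, energy
and symplectic structure cannot be preserved together
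\cite{chartier06,ge88}, even in the plane \cite{tupper06}. To our knowledge
no Runge-Kutta method was known to be Poisson for the asymmetric top, or to
preserve both area and energy for all planar cubic Hamiltonians.

We show that such methods exist, and we determine the degrees of
Nambu-Hamilton systems for which they do. This is Theorem~\ref{MAIN} in
Section 2. It covers all the three dimensional bi-Hamiltonian and Nambu
examples worked out in \cite{karasozen04}. The proof rests on a quantity
which is conserved along the chords of a solution, derived in Section 3.
The integrators are constructed and brought into Runge-Kutta form in
Section 4. They are translations along the orbits. Maps of this kind are
well known as integrable discretizations
\cite{kuznetsov02,moser91}, also of high order \cite{hairer06b}, and for
the Euler top they were written as midpoint rules with a variable step in
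\cite{bobenko98}. The new point is that suitable translations are produced
by one constant Butcher tableau for a whole class of systems.

Lie-Poisson systems and lattice equations are treated in Section 5. There
we also show that the statement in \cite{ergenc06,karasozen04} on
partitioned methods for the Volterra lattice needs a correction.

\section{Nambu-Hamilton systems and Runge-Kutta methods}

A Runge-Kutta method for $\dot x=f(x)$ is the map $\tilde x=\Phi_h(x)$
given by
\begin{equation}
K_i=hf\Big(x+\sum_j a_{ij}K_j\Big),\qquad \tilde x=x+\sum_i b_iK_i,
\label{RK}
\end{equation}
with finitely many stages and real constants $a_{ij},b_i$. The step size is
small, locally uniformly in $x$, and the unique solution with $K_i=O(h)$ is
taken. The method is consistent if $\sum b_i=1$. It commutes with affine
changes of coordinates and with the restriction to invariant affine
subspaces. For $\dot x=\lambda x$ it gives $\tilde x=R(h\lambda)x$ with a
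rational stability function $R$. We refer to \cite{hairer06} for these
facts and for elementary differentials. The exact flow is denoted by
$\varphi_t$.

\begin{definition}
The Nambu bracket $\{G_1,\ldots,G_n\}$ of $n$ functions on $\R^n$, $n\ge2$,
is their Jacobian determinant. A Nambu-Hamilton system of type
$(\delta_1,\ldots,\delta_{n-1})$, $\delta_i\ge1$, is a system
\begin{equation}
\dot x_j=f_j(x)=\{x_j,H_1,\ldots,H_{n-1}\},\qquad j=1,\ldots,n, \label{NAM}
\end{equation}
in which $H_i$ is a polynomial of degree at most $\delta_i$.
\end{definition}

\begin{definition}
A method preserves the Poisson structure $J$ if
$\Phi_h'J\Phi_h'^T=J\circ\Phi_h$. It is a Nambu-Poisson integrator for
(\ref{NAM}) if $H_i\circ\Phi_h=H_i$ for all $i$ and if it preserves the
Nambu bracket, i.e. $\det\Phi_h'=1$.
\end{definition}

\begin{theorem}\label{MAIN}
A consistent Runge-Kutta method which is a Nambu-Poisson integrator for all
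systems of type $(\delta_1,\ldots,\delta_{n-1})$ exists if and only if
\begin{equation}
\sum_{i=1}^{n-1}(\delta_i-1)\le 2. \label{DEG}
\end{equation}
If (\ref{DEG}) holds, then for every $s\ge2$ there is such a method with
the following properties:
\begin{itemize}
\item[(i)] Its coefficients are rational, it has order $2s$ for all
ode's, and its stability function is that of the $s$-stage Gauss method.
\item[(ii)] For every system of the given type,
$\Phi_h(x)=\varphi_{\tau(x,h)}(x)$, where $\tau=h+O(h^{2s+1})$ is a first
integral and is odd in $h$.
\item[(iii)] It preserves every Poisson structure of rank at most two for
which such a system is Hamiltonian, together with its Casimirs.
\end{itemize}
\end{theorem}

By (ii) the method is time-reversible on these systems, and
$\Phi_h^k(x)=\varphi_{k\tau}(x)$. On a bounded orbit the global error is
therefore a pure phase error of size $O(kh^{2s+1})$ for all $k$.\\

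\noindent{\bf Example 1: Euler top and related systems}\\
The Euler top $\dot x=x\times\nabla H$ has type $(2,2)$ with
$H_1=\frac12|x|^2$ and $H_2=H=\sum x_i^2/(2I_i)$. One tableau thus
preserves both of its brackets and both integrals, for all moments of
inertia. The same tableau serves for the gyrostat, where $H$ has linear
terms, and for the Lagrange system and the transformed Lorenz system in
\cite{karasozen04}.\\

\noindent{\bf Example 2: Short Volterra lattices}\\
The periodic Volterra lattice
\begin{equation}
\dot y_i=y_i(y_{i+1}-y_{i-1}),\qquad i\in\mathbb{Z}/n, \label{VOL}
\end{equation}
is Hamiltonian for the structures $J_0$ and $J_1$ given by
\begin{gather*}
\{y_i,y_{i+1}\}_0=y_iy_{i+1},\\
\{y_i,y_{i+1}\}_1=y_iy_{i+1}(y_i+y_{i+1}),\qquad
\{y_i,y_{i+2}\}_1=y_iy_{i+1}y_{i+2}.
\end{gather*}
For $n\le4$, contributions to the same pair of variables are added. For
$n=3$ it is the Lotka-Volterra system, of type $(1,3)$ with the
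Hamiltonians $\sum y_i$ and $y_1y_2y_3$. For $n=4$ it has type $(1,2,2)$
with $\sum y_i$, $y_1y_3$ and $y_2y_4$ (see \cite{petrera16}), and the
Pfaffians of $J_0$ and $J_1$ vanish. In both cases (iii) applies to $J_0$
and to $J_1$.

\section{Quadratic Nambu-Hamilton systems}

Assume (\ref{DEG}) and $f\not\equiv0$. We take the linear Hamiltonians as
coordinates. On their level sets the system has one of the following two
forms, to which we attach constants $\nu,\kappa,\mu$:
$$
\begin{array}{llll}
\mbox{(A)} & f=\nabla H_1\times\nabla H_2\mbox{ on }\R^3, & \deg H_i\le2, &
\nu=\frac12,\ \kappa=0,\ \mu=\frac16,\\[1mm]
\mbox{(B)} & f=(\partial_2H,-\partial_1H)\mbox{ on }\R^2, & \deg H\le3, &
\nu=0,\ \kappa=\frac16,\ \mu=\frac19.
\end{array}
$$
In both cases $3\mu=\frac12-\kappa$. We write $F=f'$ for the Jacobian,
$B=f''$ for the constant second derivative, $B_v=B(v,\cdot)$, and
$$
e=\tfrac12\,{\rm tr}\,F^2 .
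$$
The function $e$ is a polynomial of degree at most two. Its directional
derivatives are denoted by $e'(v)$ and $e''(u,v)$.

\begin{lemma}\label{IDS}
In both cases, and for every vector $v$,
\begin{align}
F^2f&=ef+\nu B(f,f), \label{I1}\\
e'(B(v,v))&=e''(v,Fv). \label{I2}
\end{align}
Moreover
\begin{align}
\mbox{in case (A):}\quad & FB(f,f)=\tfrac23e'(f)f, \label{IA}\\
\mbox{in case (B):}\quad & F^2=eI,\quad FB_v+B_vF=e'(v)I,\quad
B_uB_v+B_vB_u=e''(u,v)I. \label{IB}
\end{align}
\end{lemma}

\begin{proof}
In case (B), $F$ is a traceless $2\times2$ matrix, so $F^2=eI$.
Differentiating twice gives (\ref{IB}). With $w=B(v,v)$ it follows that
$$
e'(w)v=FB_v^2v+B(w,Fv),\qquad e''(v,Fv)v=B_v^2Fv+B(w,Fv).
$$
Since $B_v^2$ is a multiple of $I$, this proves (\ref{I2}).

In case (A) let $S,T$ be the Hessians of $H_1,H_2$. The identities are
invariant under linear changes of coordinates. They are polynomial in $x$
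and in the coefficients of the $H_i$, so it suffices to prove each of them
on an open set of these data.

At a point with $f\ne0$, a volume preserving linear change gives
$\nabla H_1=(1,0,0)$ and $\nabla H_2=(0,1,0)$. Then $f=(0,0,1)$,
$B(f,f)=2Sf\times Tf$ and
$$
Fv=\big(-(Sv)_3,\;-(Tv)_3,\;(Sv)_1+(Tv)_2\big).
$$
From ${\rm tr}\,F=0$ we get $(F^2)_{33}-e=F_{11}F_{22}-F_{12}F_{21}$. Hence
$$
F^2f-ef=(S_{23}T_{33}-S_{33}T_{23},\;S_{33}T_{13}-S_{13}T_{33},\;
S_{13}T_{23}-S_{23}T_{13})=Sf\times Tf,
$$
which is (\ref{I1}). Its derivative along $f$ reads
$FB(f,f)+F^3f=e'(f)f+eFf$. Inserting $F^3f=eFf+\frac12FB(f,f)$ gives
(\ref{IA}).

For (\ref{I2}) we may take $S$ positive definite, and then $S$ and $T$
diagonal. Now $F_{ii}=0$ and
$B(v,v)=2(k_1v_2v_3,k_2v_3v_1,k_3v_1v_2)$ with constants $k_i$. The entries
$F_{12},F_{21}$ are affine functions of $x_3$ alone with slopes $k_1,k_2$,
and cyclically. Since $e=F_{12}F_{21}+F_{23}F_{32}+F_{31}F_{13}$, both
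sides of (\ref{I2}) equal the cyclic sum of
$2k_3(k_1F_{21}+k_2F_{12})v_1v_2$.
\end{proof}

Consider now the chord from $x$ to $\tilde x=\varphi_\tau(x)$, and put
$$
m=\tfrac12(\tilde x+x),\qquad d=\tfrac12(\tilde x-x).
$$
In the next lemma $f,F,e,e'$ are evaluated at $m$.

\begin{lemma}\label{CHORD}
Let $\varepsilon(x,\tau)$ be the solution of
\begin{equation}
\frac{\partial\varepsilon}{\partial\tau}=\frac12-\varepsilon^2
\Big(\frac e2+\frac{e'(d)}6+\frac{\kappa\, e''(d,d)}6\Big),\qquad
\varepsilon(x,0)=0. \label{RIC}
\end{equation}
Then $d=\varepsilon\,(f+\kappa B(d,d))$, and for each small $\tau\ne0$ the
function
\begin{equation}
P(x,\tau)=\varepsilon^{-2}-\tfrac23e+\mu\, e''(d,d) \label{PP}
\end{equation}
is a first integral.
\end{lemma}

\begin{proof}
By continuity we may assume $f(x)\neq0$. In case (A) we have
$0=H_i(\tilde x)-H_i(x)=2\nabla H_i(m)\cdot d$, so $f$ is parallel to $d$.
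In case (B) the mean of $\nabla H$ over the chord is orthogonal to $d$. So
the mean of the vector field, which is $f+\frac16B(d,d)$, is parallel to
$d$. In both cases
\begin{equation}
rd=f+\kappa B(d,d) \label{RD}
\end{equation}
with a scalar $r=2/\tau+O(1)$.

A dot denotes the derivative when $x$ moves with the flow and $\tau$ is
fixed. We also put $D=\partial/\partial\tau-\frac12\,d/dt$. From
$f(m\pm d)=f\pm Fd+\frac12B(d,d)$ we obtain
$$
\dot m=f+\tfrac12B(d,d),\qquad \dot d=Fd,\qquad
Dm=\tfrac12\dot d,\qquad Dd=\tfrac12\dot m .
$$
We claim that
\begin{equation}
\dot r=\tfrac13e'(d),\qquad
Dr=\tfrac12(e-r^2)+\tfrac{\kappa}{6}e''(d,d). \label{RR}
\end{equation}
Differentiation of (\ref{RD}) gives
\begin{align*}
\dot r\,d&=(\tfrac12-\kappa)FB(d,d)+2\kappa B(d,Fd),\\
(Dr)\,d&=\tfrac12F^2d+2\kappa B(d,Dd)-r\,Dd .
\end{align*}
In case (A) we have $f=rd$, so the first claim follows from (\ref{IA}). The
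second follows from $F^2d=ed+\frac r2B(d,d)$ and
$Dd=\frac r2d+\frac14B(d,d)$. In case (B) we have
$Dd=\frac r2d+\frac16B(d,d)$. The two right-hand sides become
$\frac13(FB_d+B_dF)d$ and $\frac12(e-r^2)d+\frac1{18}B_d^2d$, and
(\ref{IB}) gives (\ref{RR}).

By (\ref{RR}), $1/r$ solves (\ref{RIC}), hence $\varepsilon=1/r$. Finally
$\dot m=rd+3\mu B(d,d)$, and therefore
$$
\dot P=\tfrac23re'(d)-\tfrac23\big(re'(d)+3\mu\,e'(B(d,d))\big)
+2\mu\,e''(d,Fd).
$$
This vanishes by (\ref{I2}).
\end{proof}

We need the form of the expansion of $P$. A {\em word\/} at a given point
is a vector obtained from $\ell=hf$ by finitely many operations
\begin{equation}
u\mapsto hFu,\qquad (u,v)\mapsto hB(u,v). \label{OPS}
\end{equation}
The occurrences of $\ell$ are its {\em leaves}. Thus words are elementary
differentials multiplied by their powers of $h$. We put $\eta=h^2e$ and
call
$$
h^2e'(u),\qquad h^2e''(u,v)\qquad (u,v\mbox{ words})
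$$
the {\em derived scalars}. They are denoted by $\zeta_1,\zeta_2,\ldots$.
When we speak of polynomials or rational functions in $(\eta,\zeta)$, these
symbols are independent variables, finitely many of which occur. The
coefficients are rational and are the same for all systems of case (A), and
for all of case (B).

\begin{lemma}\label{EXP}
We have $\frac14\tau^2P(x,\tau)=\sum_{k\ge0}c_k(x)\tau^{2k}$ with first
integrals $c_k$. Each $h^{2k}c_k$ is given by a polynomial in the scalars
$(\eta,\zeta)$ at $x$ which reduces to $\gamma_k\eta^k$ for $\zeta=0$. Here
$$
\sum_{k\ge0}\gamma_kz^{2k}=\frac{z^2}4\coth^2\frac z2-\frac{z^2}6
=1+\frac{z^4}{240}-\frac{z^6}{6048}+\cdots .
$$
\end{lemma}

\begin{proof}
Since $\varepsilon=\tau/2+O(\tau^3)$, the function $\tau^2P$ is analytic.
Reversing a chord changes the signs of $d$ and $\varepsilon$. Hence
$P(x,\tau)=P(\tilde x,-\tau)=P(x,-\tau)$, and only even powers occur.

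The Taylor coefficients of $d$ are rational combinations of elementary
differentials at $x$. In terms of quantities at $x$, the values of $e$ and
$e'(d)$ at $m$ are $e+e'(d)+\frac12e''(d,d)$ and $e'(d)+e''(d,d)$. Solving
(\ref{RIC}) term by term therefore gives polynomials of the stated kind. If
the derived scalars are dropped, (\ref{RIC}) becomes
$\partial\varepsilon/\partial\tau=\frac12(1-e\varepsilon^2)$. Its solution
is $\lambda^{-1}\tanh(\lambda\tau/2)$ with $\lambda^2=e$, which yields the
$\gamma_k$.
\end{proof}

\section{Nambu-Poisson integrators}

\subsection{Integrators based on the chord integral}

We determine the time $\tau$ by prescribing the value of $P$. Any first
integral would give a Nambu-Poisson map. A Runge-Kutta method must in
addition be rational on linear problems, and this guides the choice.

Let $R$ be the $(s,s)$ Pad\'e approximation of $\exp z$, which is the
stability function of the $s$-stage Gauss method. Since $R(z)R(-z)=1$, the
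formula
$$
q(z^2)=\frac z2\,\frac{R(z)+1}{R(z)-1}=\frac z2\coth\frac z2+O(z^{2s})
$$
defines a rational function $q$ with $q(0)=1$. The difference
$q(\eta)^2-\eta/6-\sum_{k<s}\gamma_k\eta^k$ vanishes to order at least
$s\ge2$. Its denominator can be made even, and every power $\eta^j$ with
$j\ge2$ is a monomial in $\eta^2$ and $\eta^3$. Thus
$$
q(\eta)^2-\frac\eta6=\sum_{k<s}\gamma_k\eta^k+W(\eta^2,\eta^3),
$$
where $W(X,Y)$ is rational, its denominator is $1$ at the origin, and its
numerator contains only monomials $X^iY^j$ with $2i+3j\ge s$. We define
\begin{equation}
\Theta(x,h)=\sum_{k<s}c_k(x)h^{2k}
+W\big(240\,h^4c_2(x),\,-6048\,h^6c_3(x)\big). \label{TH}
\end{equation}
This is a first integral. By Lemma~\ref{EXP} it is a rational function of
the scalars $(\eta,\zeta)$ at $x$, and
\begin{equation}
\Theta=q(\eta)^2-\eta/6\qquad\mbox{for }\zeta=0. \label{TH0}
\end{equation}

Let $\tau=\sigma h$ be determined by $\frac14h^2P(x,\tau)=\Theta(x,h)$,
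that is, by
$$
\sum_{k\ge0}c_k(x)h^{2k}\sigma^{2k}=\sigma^2\,\Theta(x,h).
$$
For $h=0$ this equation has the simple root $\sigma=1$, and the residual of
$\sigma=1$ is $O(h^{2s})$. The equation is even in $h$, and its
coefficients are first integrals. The implicit function theorem therefore
gives a function $\tau$ as in Theorem~\ref{MAIN}(ii). It depends
analytically on $x$ and on the values of the linear Hamiltonians. We set
$$
\Phi_h(x)=\varphi_{\tau(x,h)}(x).
$$

Since $\tau$ is a first integral, $\Phi_h$ is the time one flow of the
vector field $\tau f$. This field is divergence free and annihilates every
$H_i$, so $\Phi_h$ is a Nambu-Poisson integrator. Suppose next that
$f=J\nabla H$ with a Poisson structure $J$ of rank at most two. The Lie
derivative of $J$ along $\tau f$ is $\pm f\wedge J\nabla\tau$. Where
$f\ne0$, both vectors lie in the kernel of $dH$ on the range of $J$, which
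is a line. The Lie derivative thus vanishes. The Casimirs are conserved
because they are constant on orbits. This proves (iii).

With $\theta=2\varepsilon/h$, Lemma~\ref{CHORD} shows that
$\tilde x=\Phi_h(x)=x+2d$ satisfies
\begin{gather}
d=\frac{\theta h}2\big(f(m)+\kappa B(d,d)\big),\qquad m=x+d, \label{S1}\\
\theta^2\Big(\Theta(x,h)+\frac{h^2}6e(m)-\frac{\mu h^2}4e''(d,d)\Big)=1,
\qquad\theta=1+O(h^2). \label{S2}
\end{gather}
The exact flow no longer appears in these equations.\\

\noindent{\bf Example 3: The fourth order method}\\
For $s=2$ we have $q=1+\eta/12$, $c_1=0$ and $W=X/144$. Expansion of
(\ref{RIC}) and (\ref{PP}) gives
$$
\Theta=1+\frac{h^4g}{144},\qquad
g=240\,c_2=e^2+(2+\nu)\,e''(f,f)-2e'(Ff).
$$
For the Euler top $f=(k_1x_2x_3,k_2x_3x_1,k_3x_1x_2)$ we have
$e=e_1+e_2+e_3$, where $e_1=k_2k_3x_1^2$ and cyclically, and
$g=\frac12\sum_{i<j}(e_i-e_j)^2$. The method reads
$$
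\tilde x=x+hf(m)\Big(1+\frac{h^2}{6}e(m)-\frac{h^2}{12}e(d)
+\frac{h^4}{144}g(x)\Big)^{-1/2}.
$$

\subsection{The Runge-Kutta form}

The equations (\ref{S1}), (\ref{S2}) contain traces of derivatives of $f$.
Such terms belong to aromatic series \cite{munthe16} and are in general not
available to a Runge-Kutta method. We remove them by means of (\ref{I1}).
The use of identities to absorb traces is familiar from the theory of
matrix algebras \cite{razmyslov74}.

An {\em expression\/} in unknown vectors $v_1,\ldots,v_N$ is a rational
linear combination of terms which are built from $\ell$ and the $v_i$ by
the operations (\ref{OPS}), all taken at the point $m$. It is {\em
proper\/} if none of its terms is an unknown by itself. A {\em proper
system\/} has the form $v_i=E_i(v_1,\ldots,v_N)$, $i=1,\ldots,N$, with
proper expressions $E_i$.

\begin{lemma}\label{TAB}
For every proper system there is a Runge-Kutta method with rational
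coefficients and the following property. If $f$ has degree at most two and
$v_i=O(h)$ solves the system with $m=x+v_1$, then the method maps $x$ to
$x+2v_1$.
\end{lemma}

\begin{proof}
Let $\Delta_uf(m)=f(m+u/2)-f(m-u/2)$. For $f$ of degree at most two,
$$
hFu=h\Delta_uf(m),\qquad hB(u,v)=h\Delta_u\Delta_vf(m).
$$
We make these replacements and introduce one symbol $K_j=hf(Y_j)$ for every
value of $hf$ that occurs, including $\ell$. Every subterm other than an
unknown is then a rational combination of the $K_j$. The same holds for the
unknowns, because the system is proper. Each $Y_j-x$ is a rational
combination of unknowns and subterms. So the $K_j$ satisfy equations of the
form (\ref{RK}), and they are $O(h)$.
\end{proof}

\begin{lemma}\label{ABS}
The vector $\eta\ell$ is a rational combination of words. For every derived
scalar $\zeta_j$, the vector $\zeta_j\ell$ is a rational combination of
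words with at least two leaves each. The combinations depend only on the
case (A) or (B).
\end{lemma}

\begin{proof}
All identities below are homogeneous in $h$, so we put $h=1$. The first
statement is (\ref{I1}). Note that a formula for $af$, with a scalar $a$,
gives a formula for $au$ for every word $u$: we insert it at one leaf of
$u$. Each resulting word has at least as many leaves as $u$, and at least
as many as the inserted word.

The derivative of (\ref{I1}) in a direction $u$ is
$$
e'(u)f=B(u,Ff)+FB(u,f)-2\nu B(f,Fu)+(F^3u-eFu).
$$
Let $u$ be a word. The first three terms have at least two leaves. If $u$
has at least two leaves, the same is true of the last two terms. Otherwise
$u=F^kf$, and then $F^3u-eFu=\nu F^{k+1}B(f,f)$ by (\ref{I1}). This settles
$e'(u)$.

Differentiating (\ref{I1}) twice gives
$$
e''(u,v)f=\big(F^2f-\nu B(f,f)\big)''(u,v)-e'(u)Fv-e'(v)Fu-eB(u,v).
$$
The first term on the right consists of words which contain both $u$ and
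$v$. The other three are covered by what was already shown.
\end{proof}

In each word of the formula for $\zeta_j\ell$ we replace two leaves by
vectors $w$ and $w'$. This gives a proper bilinear expression $M_j(w,w')$.
We also put $M_0(w)=h^2F^2w-\nu hB(\ell,w)$. For all scalars $a,a'$ we then
have
\begin{equation}
M_0(a\ell)=\eta a\,\ell,\qquad M_j(a\ell,a'\ell)=\zeta_jaa'\,\ell .
\label{MUL}
\end{equation}
So an unknown scalar $a$ can be stored as the vector $a\ell$. Two unknown
scalars can be multiplied, but only together with a derived scalar. For
this reason the next lemma requires a rational solution at $\zeta=0$.

\begin{lemma}\label{IMP}
Let ${\cal O}$ be the ring of rational functions of $(\eta,\zeta)$ which
are regular at the origin. Let $G(\xi)=0$ be a system of $k$ polynomial
equations over ${\cal O}$ for $\xi=(\xi_1,\ldots,\xi_k)$. Assume that for
$\zeta=0$ it has a solution $\xi^0(\eta)\in{\cal O}^k$, and that
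$G'(\xi^0)$ is invertible at the origin. Let $\xi(\eta,\zeta)$ be the
analytic solution through $\xi^0(0)$, evaluated at the scalars at $m$.
Then the vectors $\xi_i\ell$ are given by proper expressions in a solution,
of size $O(h)$, of a proper system. The system and the expressions depend
only on $G$, on $\xi^0$ and on the case (A) or (B).
\end{lemma}

\begin{proof}
After multiplication by $G'(\xi^0)^{-1}$, whose entries lie in ${\cal O}$,
we can write
$$
G(\xi)=\big(I-Q(\xi)\big)(\xi-\xi^0)-\sum_j\zeta_jG_j .
$$
Here $G_j\in{\cal O}^k$, and the entries of the matrix $Q$ are polynomials
over ${\cal O}$ in $\xi-\xi^0$ without constant term. Put
$\omega_j=(I-Q(\xi))^{-1}G_j$. Then
\begin{equation}
\xi=\xi^0+\sum_j\zeta_j\omega_j,\qquad \omega_j=G_j+Q(\xi)\,\omega_j .
\label{OM}
\end{equation}
We take the vectors $w_{ji}=\omega_{ji}\ell$ as unknowns, where
$\omega_{ji}$ are the components of $\omega_j$. By (\ref{MUL}), on
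multiples of $\ell$,
\begin{itemize}
\item multiplication by $\eta$ is $M_0$, and multiplication by $\zeta_j$ is
$M_j(\ell,\cdot)$;
\item multiplication by $\xi_i-\xi_i^0$ is $\sum_jM_j(w_{ji},\cdot)$;
\item division of a proper expression $E$ by $1-p(\eta,\zeta)$, where $p$
is a polynomial without constant term, is achieved by a new unknown $v$
with the proper equation $v=E+p\cdot v$.
\end{itemize}
We multiply the components of the second equation in (\ref{OM}) by $\ell$
and apply these rules, treating the coefficients from ${\cal O}$ last.
Every term on the right starts from $\ell$ or contains a factor
$\xi_i-\xi_i^0$, so the resulting system is proper. Its solution consists
of bounded multiples of $\ell$. The first equation in (\ref{OM}) gives
$\xi_i\ell=\xi_i^0\ell+\sum_jM_j(\ell,w_{ji})$.
\end{proof}

We now apply these lemmas to (\ref{S1}), (\ref{S2}). All words and scalars
are taken at $m$, unless stated otherwise. Let
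$$
\psi=hB(\ell,\ell),\qquad \zeta_1=h^2e''(\ell,\ell),\qquad
\zeta_2=h^2e''(\ell,\psi).
$$
In case (B) the identities (\ref{IB}) give
$hB(\ell,\psi)=\frac12\zeta_1\ell$ and
$hB(\psi,\psi)=\zeta_2\ell-\frac12\zeta_1\psi$. Let $(\alpha,\beta)$ be the
solution near $(\frac12,\frac\kappa8)$ of
\begin{equation}
\alpha=\frac\theta2\big(1+\kappa\zeta_1\alpha\beta+\kappa\zeta_2\beta^2\big),
\qquad
\beta=\frac{\kappa\theta}2\Big(\alpha^2-\frac12\zeta_1\beta^2\Big).
\label{AB}
\end{equation}
Then $\alpha\ell+\beta\psi$ solves the equation for $d$ in (\ref{S1}). This
is also true in case (A), where $\kappa=0$. For given $m$ and $\theta$ that
equation has only one small solution, so
\begin{equation}
d=\alpha\ell+\beta\psi=\alpha\ell+hB(\ell,\beta\ell). \label{DD}
\end{equation}

Next we express $\Theta(x,h)$ at $m$. At the point $x=m-d$ the quantities
$hf$, $F$, $e$ and $e'$ are
$$
\ell-hFd+\tfrac12hB(d,d),\quad F-B_d,\quad
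e-e'(d)+\tfrac12e''(d,d),\quad e'-e''(d,\cdot).
$$
By (\ref{DD}), the scalars at $x$ are therefore polynomials in
$\alpha,\beta$ and the scalars $(\eta,\zeta)$ at $m$. For $\zeta=0$ the
polynomial for $h^2e(x)$ reduces to $\eta$, and those for the derived
scalars at $x$ vanish. So does the polynomial for $h^2e''(d,d)$.

After clearing the denominator of $\Theta$, (\ref{S2}) becomes a polynomial
equation in $\theta,\alpha,\beta,\eta,\zeta$. By (\ref{TH0}) it reduces for
$\zeta=0$ to
$$
p_0(\eta)\big(\theta^2q(\eta)^2-1\big)=0,\qquad p_0(0)=1 .
$$
Together with (\ref{AB}) we have three equations for
$\xi=(\theta,\alpha,\beta)$. For $\zeta=0$ they have the rational solution
$$
\xi^0=\Big(\frac1q,\;\frac1{2q},\;\frac{\kappa}{8q^3}\Big).
$$
At the origin the Jacobian is triangular with diagonal $(2,1,1)$.
Lemma~\ref{IMP} now gives a proper system and proper expressions for
$\alpha\ell$ and $\beta\ell$. We add (\ref{DD}) as the equation for
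$v_1=d$. Lemma~\ref{TAB} yields a Runge-Kutta method with rational
coefficients which coincides with $\Phi_h$ on every system of the case
considered. By restriction to the level sets of the linear Hamiltonians, it
does so on every system of the given type.

It remains to prove (i). The linear system $\dot x_1=\lambda x_1$,
$\dot x_2=-\lambda x_2$ belongs to case (B), and with $\dot x_3=0$ to case
(A). For it $e=\lambda^2$ and $\zeta=0$, so $\theta=1/q(z^2)$ with
$z=h\lambda$. The stability function is thus $(q+z/2)/(q-z/2)=R(z)$.

So far the method has order $2s$ on the systems of the given type. For
rooted trees $t$ we define explicit Runge-Kutta increments by
$$
K_\bullet=hf(x),\qquad
K_{[t_1,\ldots,t_j]}=h\,\Delta_{K_{t_1}}\cdots\Delta_{K_{t_j}}f(x).
$$
For smooth $f$ we have $K_t=h^{|t|}f_t+O(h^{|t|+1})$, where $f_t$ is the
elementary differential of $t$. For $f$ of degree at most two the remainder
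is zero. Suppose that the method has order $k-1<2s$ for general ode's. Its
leading error term is $h^k\sum_{|t|=k}\rho_tf_t$ with rational $\rho_t$,
and this sum vanishes on the systems of the given type. Subtracting
$\sum\rho_tK_t$ therefore raises the general order to at least $k$ and does
not change the method on these systems. After finitely many such steps all
of (i)--(iii) hold.

The construction produces the tableau by finitely many rational operations.
The number of stages is large, and we have not tried to minimize it. For
computations the form (\ref{S1}), (\ref{S2}) of the same map is preferable.

\subsection{Hamiltonians of higher degree}

To complete the proof of Theorem~\ref{MAIN}, let $\sum(\delta_i-1)\ge3$.
We factor
$$
p(x_1)=x_1^2(1+x_1)=p_1(x_1)\cdots p_{n-1}(x_1),\qquad
\deg p_i\le\delta_i-1,
$$
and take $H_i=x_{i+1}p_i(x_1)$. The first equation of (\ref{NAM}) is then
$\dot x_1=p(x_1)$. For a fixed small $h\ne0$, the first component of a
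Runge-Kutta map is a function $X$ of $x_1$ alone. It is algebraic on
$[1,2]$, because the stages form a nondegenerate solution of polynomial
equations.

A map which preserves the Nambu bracket and all $H_i$ preserves the vector
field (\ref{NAM}). Hence $dX/p(X)=dx_1/p(x_1)$. With $u=1/x_1$ and $U=1/X$,
integration gives
$$
\exp(U-u)=\mbox{const}\cdot\frac{1+U}{1+u}.
$$
The exponential of a nonconstant algebraic function is not algebraic. So
$U-u$ is constant, and then $(1+U)/(1+u)$ is constant too. This forces
$U=u$, which contradicts $X=x_1+hp(x_1)+O(h^2)$. Theorem~\ref{MAIN} is
proved.

\section{Lie-Poisson systems and lattice equations}

In this section only the bracket is required to be preserved. The equation
$\Phi_h'J\Phi_h'^T=J\circ\Phi_h$ is expanded in powers of $h$. Its
coefficients are polynomial in $x$ and in the coefficients of $H$. So it
extends from any real open set of these data to all complex values.

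The negative results have a common source. Let $R_1,R_2$ be stability
functions of consistent methods. Then
\begin{equation}
R_1'(z)R_2(w)-R_1(z)R_2'(w)\not\equiv0 . \label{OBS}
\end{equation}
Otherwise $R_1'/R_1$ would be constant, hence equal to $1$, and the
rational function $R_1$ would be the exponential.

\begin{theorem}\label{LIE}
Let $\mathfrak g\neq0$ be a real semisimple Lie algebra. A consistent
Runge-Kutta method which preserves the Lie-Poisson structure of
$\mathfrak g^*$ for all quadratic forms $H$ exists if and only if
$\mathfrak g$ is $\mathfrak{so}(3)$ or $\mathfrak{sl}(2,\R)$.
\end{theorem}

\begin{proof}
For these two algebras the equations are $\dot x=\nabla C\times\nabla H$
with a quadratic Casimir $C$, and Theorem~\ref{MAIN} applies.

In all other cases the complexification of $\mathfrak g$ has two distinct
simple roots. Let $u$ be a root vector for the first, and $v$ a root vector
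for the negative of the second. Regarded as linear functions on the dual,
they satisfy $\{u,v\}=0$. Choose $z_1,z_2$ in the Cartan subalgebra with
$$
\{u,z_1\}=u,\qquad \{v,z_2\}=v,\qquad \{u,z_2\}=\{v,z_1\}=0 .
$$
For $H=z_1z_2$ we get $\dot z_1=\dot z_2=0$, $\dot u=z_2u$ and
$\dot v=z_1v$. Hence $\tilde u=R(hz_2)u$, $\tilde v=R(hz_1)v$, and
$$
\{\tilde u,\tilde v\}=huv\big(R'(hz_1)R(hz_2)-R(hz_1)R'(hz_2)\big).
$$
For a Poisson map this must vanish, contrary to (\ref{OBS}).
\end{proof}

We leave open whether a Runge-Kutta method can preserve the bracket of
$\mathfrak{so}(3)^*$ for all cubic Hamiltonians when conservation of the
energy is not required.

For the lattices we allow partitioned methods, in which every component of
the system may have its own consistent tableau.

\begin{theorem}\label{LAT}
Let $n\ge3$, and let $J=\lambda_0J_0+\lambda_1J_1$ with constants
$(\lambda_0,\lambda_1)\ne(0,0)$. A partitioned Runge-Kutta method for the
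Volterra lattice (\ref{VOL}) which preserves $J$ exists if and only if
$n\le4$. For $n\le4$ there are Runge-Kutta methods of arbitrarily high
order which preserve $J_0$, $J_1$ and all first integrals at once.
\end{theorem}

\begin{proof}
The case $n\le4$ is Example 2. Let $n\ge5$. The subspace
$y_5=\cdots=y_n=0$ is invariant under the method, and all brackets with
$y_5,\ldots,y_n$ vanish on it. We work on this subspace and expand by the
degree in $(y_2,y_4)$. Since $\{y_i,y_j\}$ is divisible by $y_iy_j$, the
bracket of two terms of degrees $k$ and $l$ has degree at least $k+l$.

The fields $\dot y_1$ and $\dot y_3$ have degree one. Up to terms of higher
degree we therefore have
$$
\tilde y_2=R_2\big(h(y_3-y_1)\big)\,y_2,\qquad \tilde y_3=y_3,\qquad
\tilde y_4=R_4(-hy_3)\,y_4,
$$
where $R_i$ is the stability function used for $y_i$. To the same accuracy
$$
\{y_2,y_3\}=(\lambda_0+\lambda_1y_3)y_2y_3,\qquad
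\{y_3,y_4\}=(\lambda_0+\lambda_1y_3)y_3y_4 .
$$
Moreover $\{y_2,y_4\}=\lambda_1y_2y_3y_4$, $\{y_1,y_4\}=0$, and
$\{y_1,y_3\}$ has no term of degree zero. The part of degree two of
$\{\tilde y_2,\tilde y_4\}-\lambda_1\tilde y_2\tilde y_3\tilde y_4$ is thus
\begin{equation}
h(\lambda_0+\lambda_1y_3)\,y_2y_3y_4\,\big(R_2'R_4-R_2R_4'\big).
\label{DEF}
\end{equation}
The arguments of $R_2$ and $R_4$ are independent, so (\ref{DEF}) is not
zero by (\ref{OBS}).
\end{proof}

\noindent{\bf Example 4: Symplectic Euler and Lobatto IIIA-B methods}\\
These methods, with the partition into odd and even sites, are stated in
\cite{ergenc06} and in Example 10 of \cite{karasozen04} to preserve the
Poisson structure of the Volterra lattice. In the sense of Definition 2
this is not so for $n\ge5$. For instance, the symplectic Euler method which
is explicit in the even variables has $R_2(z)=R_4(z)=1+z$. Then (\ref{DEF})
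gives
$$
\{\tilde y_2,\tilde y_4\}_0=h^2y_2y_3y_4(y_1-2y_3)+\cdots
$$
on the above subspace, whereas $\{y_2,y_4\}_0=0$.\\

\noindent{\bf Example 5: Toda lattice}\\
Consider $\dot a_i=a_i(b_{i+1}-b_i)$, $\dot b_i=a_i-a_{i-1}$ with $n\ge3$
sites. A nonzero combination of its linear and quadratic brackets is given
by
\begin{gather*}
\{b_i,a_i\}=(\lambda_0+\lambda_1b_i)a_i,\qquad
\{a_i,b_{i+1}\}=(\lambda_0+\lambda_1b_{i+1})a_i,\\
\{a_i,a_{i+1}\}=\lambda_1a_ia_{i+1},\qquad \{b_i,b_{i+1}\}=\lambda_1a_i .
\end{gather*}
We put $a_i=0$ for $i\ge3$ and expand by the degree in $(a_1,a_2)$. To
leading order $\tilde a_i=R_i(h(b_{i+1}-b_i))a_i$ for $i=1,2$. As above,
the part of degree two of
$\{\tilde a_1,\tilde a_2\}-\lambda_1\tilde a_1\tilde a_2$ is
$$
h(\lambda_0+\lambda_1b_2)\,a_1a_2\,(R_1'R_2-R_1R_2').
$$
By (\ref{OBS}), no partitioned Runge-Kutta method in the variables $(a,b)$
preserves any of these brackets.

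\end{document}
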